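\documentclass[12pt,a4paper]{article}
\usepackage[text={450pt,650pt},centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Nc}{N_c}
\newcommand{\Nf}{N_f}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\algSL}{\mathrm{sl}}
\newcommand{\algSO}{\mathrm{so}}
\newcommand{\algSU}{\mathrm{su}}
\newcommand{\dD}{\delta\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\tikzset{
  scalar/.style={thick},
  gluon/.style={thick,decorate,
    decoration={snake,amplitude=.4mm,segment length=1.6mm}}
}

\begin{document}
\thispagestyle{empty}
\vspace*{2em}
\begin{center}
  \textbf{\Large\mathversion{bold}
  The $\algSL(2)$ spin chain of the induced gauge theory
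  \\[5mm] for the Higgs-branch $\mathrm{CFT}_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4em}

\begin{abstract}\noindent
We compute the dilatation operator in the $\algSL(2)$ sector of Witten's
induced gauge theory at order $1/\Nf$, with the theory continued to
$d=2+2\omega$ dimensions. For any $\Nc$, and for generic $2<d<4$ as well as
$d=3$, it equals the one-loop dilatation operator of $\mathcal N=4$
super-Yang-Mills with the coupling
$g^2=(\Nc/\Nf)\,\Gamma(2\omega)/[\Gamma(1-\omega)\Gamma(\omega)^3]$.
Its planar limit is the integrable $s=-\tfrac12$ chain predicted by the
$\mathrm{AdS}_3$ Quantum Spectral Curve. The gauge parameter cancels
explicitly, and the protection of chiral operators is an output. The same
coupling governs the scalar sector. Since $g^2$ vanishes like $\omega^2$,
ratios of these anomalous dimensions have the predicted two-dimensional limit,
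while the anomalous dimensions themselves tend to zero.
\end{abstract}

\newpage
{\small\tableofcontents}
\newpage

\section{Introduction}
\label{sec:intro}

The Quantum Spectral Curve (QSC) for strings on
$\mathrm{AdS}_3\times\mathrm S^3\times\mathrm T^4$ with Ramond-Ramond
flux~\cite{QSC1,QSC2} makes a sharp prediction for the dual $\mathrm{CFT}_2$.
At small integrability coupling $h$, anomalous dimensions in the $\algSL(2)$
sector are $h^2$ times the energies of the $s=-\tfrac12$ Heisenberg
chain~\cite{CEGR,EGST}. A candidate framework in which to derive this is the
induced gauge theory of the D1-D5 Higgs branch~\cite{Witten,AB}. There the
$\mathrm U(\Nc)$ vector multiplet owes its whole action to loops of $\Nf$
fundamental hypermultiplets, and the expansion parameter is $\lambda=\Nc/\Nf$.
Ohlsson Sax, Sfondrini and Stefa\'nski found an integrable chain in its
$\algSO(4)$ sector, which contains no derivatives~\cite{OSS}.

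Stefa\'nski recently gave this theory a BRST quantisation and a regulator,
double dimensional regularisation (DDR), and checked a Slavnov-Taylor identity
at leading order~\cite{BRST}. He then used them to obtain two protected
quantities, the R-current level~\cite{Level} and the central
charge~\cite{Central}. Both~\cite{BRST} and~\cite{Central} expect the
$\algSL(2)$ chain to emerge. To our knowledge it has not been derived, and its
coupling has not been related to $\lambda$. Covariant derivatives bring in the
nonlocal gauge vertex, including a transverse part that vanishes in two
dimensions at fixed momenta.

In this paper we derive the chain. We continue the theory to $d=2+2\omega$
dimensions by dimensional reduction, and consider gauge-invariant operators
made of a complex vector-multiplet scalar $Z$ and light-cone derivatives
$\nabla_+$. At order $1/\Nf$, for any $\Nc$ and any gauge parameter, their
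dilatation operator is
\begin{equation}\label{eq:main}
 \dD=-\frac{2g^2}{\Nc}\sum_{l<m}\bT_l\cdot\bT_m\;\Ham_{lm}\,,
 \qquad\qquad
 g^2=\lambda\,\frac{\Gamma(2\omega)}{\Gamma(1-\omega)\,\Gamma(\omega)^3}\,.
\end{equation}
Here $\bT_l$ is the colour generator of the $l$-th field, and $\Ham_{lm}$ is
the two-site Hamiltonian of the $s=-\tfrac12$ chain. The planar limit is
$2g^2\sum_l\Ham_{l,l+1}$, which is the QSC result with $h^2=g^2$.
Equation~\eqref{eq:main} is exact in $\omega$. We derive it for irrational
$0<\omega<1$, and separately for $\omega=\tfrac12$. In the latter case it gives
an integrable spectrum in three-dimensional $\mathcal N=4$ gauge theory, with
$g^2=\lambda/\pi^2$.

The operator~\eqref{eq:main} is familiar from $\mathcal N=4$
super-Yang-Mills~\cite{Beisert,BS}. It is also known to govern the vector
multiplet of four-dimensional $\mathcal N=2$ theories~\cite{BDKM,LPR,Pomoni},
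where the relevant local vertices are those of $\mathcal N=4$. In the induced
theory the vertices are nonlocal, and the agreement needs cancellations
between different fundamental loops. Our treatment of the poles follows the
usual large-$N$ methods~\cite{VPH,CDGM}.

This paper is organised as follows. Section~\ref{sec:induced} sets up the
theory and shows which momentum regions give ultraviolet poles. In
section~\ref{sec:vertices} we evaluate the induced vertices in these regions,
and in section~\ref{sec:wave} we renormalise the scalars.
Section~\ref{sec:dilatation} derives~\eqref{eq:main} and its counterpart for
scalar operators. In section~\ref{sec:limit} we take $d\to2$ and allow
derivatives in both light-cone directions. We list open questions in
section~\ref{sec:outlook}. Three appendices contain the supporting
calculations.

Our result confirms the expected spin chain, but with a coupling
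$g^2\simeq\tfrac12\lambda\omega^2$. At first order in $\lambda$, the
two-dimensional limit of DDR therefore lands at $h=0$. The QSC spectrum
describes how this point is approached.

\section{The induced theory}
\label{sec:induced}

In this section we collect the Feynman rules of~\cite{BRST}, define the
$\algSL(2)$ sector and reduce the computation of its anomalous dimensions to
angular averages.

\subsection{Action and propagators}

We use Euclidean six-dimensional notation. The gauge field and the scalars
form $A_M=(A_\mu,\phi_I)$, with $\nabla_\mu=\partial_\mu-iA_\mu$ and
$\nabla_I=-i\phi_I$. A fundamental hypermultiplet has a doublet of complex
scalars $H_{\dot a}$ and a Weyl fermion $\Lambda$, with
\begin{equation}\label{eq:action}
\begin{aligned}
 \mathcal L_H={}&|\nabla_\mu H|^2+H^\dagger\phi_I\phi_IH
 +\bar\Lambda\Gamma^M\nabla_M\Lambda\\
 &+y\,\bar\Lambda\psi^{\dot a}H_{\dot a}
 +y'H^{\dagger\dot a}\bar\psi_{\dot a}\Lambda+H^\dagger DH\,.
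\end{aligned}
\end{equation}
The gaugino $\psi^{\dot a}$ is symplectic Majorana, and $D$ is a triplet of
the $\algSU(2)_\bullet$ that acts on $\dot a$. The constants $y,y'$ will drop
out. There is also an adjoint hypermultiplet, and there is no bare action for
the vector multiplet.

The index $\mu$ takes $d=2+2\omega$ values and $I$ takes $n_\phi=6-d$ values,
as in dimensional reduction~\cite{Siegel}. We have
$\{\Gamma^M,\Gamma^N\}=2\delta^{MN}$, and the spinor trace of the identity
is~$4$. This gives the same bosonic kernels and $A\phi^2$ vertex as
in~\cite{BRST}. The effect of keeping $n_\phi=4$ is given in
section~\ref{sec:wave}.\footnote{Refs.~\cite{Level,Central} keep chiral
numerators in the physical plane. That continuation is not $\mathrm{SO}(d)$
invariant, and we do not analyse it.}

The massless scalar bubble is
\begin{equation}\label{eq:bubble}
 B(p)=\int_\ell\frac1{\ell^2(\ell+p)^2}=b_\omega(p^2)^{\omega-1}\,,
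 \qquad
 b_\omega=\frac{\Gamma(1-\omega)\Gamma(\omega)^2}
 {(4\pi)^{1+\omega}\,\Gamma(2\omega)}\,.
\end{equation}
We normalise $\tr T^aT^b=\delta^{ab}$ and set $C=2\Nf b_\omega$ and
$\kappa=\Nc/C$. In the gauges of~\cite{BRST} the bosonic propagators are
\begin{equation}\label{eq:props}
 \langle\phi^a_I\phi^b_J\rangle=\frac{\delta^{ab}\delta_{IJ}}{C(p^2)^\omega}\,,
 \qquad
 \langle A^a_\mu A^b_\nu\rangle=\frac{\delta^{ab}\,\Pi_{\mu\nu}}{C(p^2)^\omega}\,,
 \qquad
 \Pi_{\mu\nu}=\delta_{\mu\nu}-(1-\xi)\frac{p_\mu p_\nu}{p^2}\,.
\end{equation}
In DDR the fundamental loops that define propagators and vertices are
evaluated in $d$ dimensions, and loops of induced fields in $d-\varepsilon$
dimensions. Poles in $\varepsilon$ are subtracted at fixed $\omega$, and the
limit $\omega\to0$ comes last. Each induced loop costs a factor $1/\Nf$.

\subsection{The $\algSL(2)$ sector}
\label{sec:sector}

Let $Z=(\phi_1+i\phi_2)/\sqrt2$. In the physical plane we write
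$p_+=n\cdot p$ and $p_-=\bar n\cdot p$, with $n^2=\bar n^2=0$ and
$n\cdot\bar n=2$. The operators of interest are
\begin{equation}\label{eq:ops}
 \mathcal O_f=f_{a_1\dots a_L}(-i\nabla_{1+},\dots,-i\nabla_{L+})\,
 Z^{a_1}\cdots Z^{a_L}\,,
\end{equation}
where $\nabla_l$ acts on the $l$-th field and $f$ is a polynomial of degree
$S$ with values in the invariant colour tensors.

For irrational $\omega$ this sector is closed. Each hypermultiplet field
contributes $\omega$, modulo half-integers, to the classical dimension
$\Delta$, so no such field can appear. Let $J$ be the charge carried by $Z$.
The operators~\eqref{eq:ops} have $\Delta-S-J=0$. Among the remaining fields
and derivatives this combination is non-negative, and it vanishes only for
$Z$, $\partial_+$, $A_+$ and the ghost. The antighost is excluded, hence so is
the ghost. By the BRST invariance established in~\cite{BRST}, the counterterm
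is then gauge invariant, and it is fixed by its value at $A=0$.

Let $\bT^a_l$ act on the $l$-th field as $[T^a,\cdot\,]$. Then
$\bT_l^2/(2\Nc)$ projects this field onto its traceless part. Since
$\sum_l\bT_l^a$ vanishes when contracted with $f$,
\begin{equation}\label{eq:colour}
 \sum_l\frac{\bT_l^2}{2\Nc}=\sum_{l<m}\bc_{lm}\,,
 \qquad\qquad
 \bc_{lm}\equiv-\frac{\bT_l\cdot\bT_m}{\Nc}\,.
\end{equation}
In the planar limit $\sum_{l<m}\bc_{lm}$ becomes the sum over the $L$ links of
a single trace.

We will compute the one-particle-irreducible form factor of $\mathcal O_f$
with $L$ external $Z$ legs of momenta $k_l$. Suppose that, in terms of
renormalised scalars, it equals $f+\varepsilon^{-1}Yf+\text{finite}$. The pole
comes with $Y\log(\mu/|k|)$, so that
\begin{equation}\label{eq:dD-def}
 \dD=-Y\,.
\end{equation}

\subsection{Ultraviolet poles of induced loops}
\label{sec:poles}

At order $1/\Nf$ a graph has one induced loop, with momentum $p$. Its
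integrand $G(p)$ has a large-$p$ expansion in homogeneous terms. We denote by
$\Res G$ the average over the unit sphere of the term of degree $-d$. The
radial integral and~\eqref{eq:bubble} give
\begin{equation}\label{eq:pole}
 \kappa\,\mu^\varepsilon\!\int\!\frac{d^{d-\varepsilon}p}{(2\pi)^{d-\varepsilon}}\,G(p)
 \simeq\frac{2\kappa\,\Res G}{\varepsilon\,(4\pi)^{1+\omega}\Gamma(1+\omega)}
 =\frac{g^2}{\omega\,\varepsilon}\,\Res G\,,
\end{equation}
up to finite terms, with $g^2$ as in~\eqref{eq:main}. A total derivative has
no residue, so $p$ may be shifted. For any polynomial $R$ it follows that
\begin{equation}\label{eq:res}
 \Res\frac{R(p)}{[(p-a)^2]^{1+\omega}}=R(a)\,.
\end{equation}

Each vertex on the loop is itself a one-loop diagram, with two legs of large
momentum. Its large-momentum expansion has two parts~\cite{Smirnov}. In the
\emph{hard} part the integrand is Taylor expanded in the small momenta. Every
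hard term is $(p^2)^\omega$ times a rational function of $p$, and is
polynomial in the small momenta. In the \emph{soft} part $p$ runs along one
arc of the fundamental loop. That arc is expanded, and the remaining loop is
integrated exactly. Soft terms are rational in $p$.

A term with $I$ induced propagators and $v$ hard vertices is therefore
$(p^2)^{-\omega(I-v)}$ times a rational function. For irrational $\omega$ it
can have degree $-2-2\omega$ only if
\begin{equation}\label{eq:count}
 I-v=1\,.
\end{equation}
A loop through the operator has one more propagator than it has vertices, so
all its vertices must be hard. In a self-energy graph the two numbers are
equal, so exactly one vertex must be soft.

At generic external momenta there are no infrared poles in $\varepsilon$. Such
a pole would need $(q^2)^{-\omega}$ times a function of degree $-2$ in a small
line momentum $q$. Terms with exactly this power of $q^2$ come from the Taylor
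expansion of the vertices in $q$, which has non-negative degree.

\section{The hard vertices}
\label{sec:vertices}

In this section we find the hard parts of the two vertices that enter the form
factor. The residue is then a polynomial in $n\cdot k_l$ and $k_l\cdot k_m$,
of degree $S$ both in $n$ and in the momenta. It can therefore depend only on
the $k_{l+}$, and we are free to evaluate it at the complex collinear momenta
\begin{equation}\label{eq:collinear}
 k_l=\tfrac12k_{l+}\,\bar n\,,\qquad\qquad k_l\cdot k_m=0\,.
\end{equation}

\subsection{The cubic vertex}

In matrix notation, the vertex derived in appendix~E of~\cite{BRST} is
\begin{equation}\label{eq:cubic}
\begin{aligned}
 \Gamma_3&=-\frac C2\int_{k,p}V^\mu(k,p)\,
 \tr\bigl(\phi_I(p-k)\,[A_\mu(-p),\phi_I(k)]\bigr)\,,\\
 V^\mu(k,p)&=\frac{p^\mu}{p^2}\bigl[(k^2)^\omega-Q^\omega\bigr]
 +t\,k_\perp^\mu\,,\\
 t&=\frac{4\omega\,\Gamma(2\omega)}{\Gamma(\omega)^2}\int_{\mathcal S}
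 \bigl(x_1x_2\,Q+x_2x_3\,p^2+x_1x_3\,k^2\bigr)^{\omega-1}.
\end{aligned}
\end{equation}
Here $Q=(p-k)^2$, $k_\perp=k-(k\cdot p)\,p/p^2$, and $\mathcal S$ is the
simplex $x_1+x_2+x_3=1$ with measure $dx_1dx_2$. We show in
appendix~\ref{app:cubic} that the hard part of $t$ for $|p|\gg|k|$ is
\begin{equation}\label{eq:thard}
 t_{\rm h}=2\omega\sum_{r\ge0}\binom{2\omega}{r}\int_0^1\!dx\,
 \bigl[x(1-x)k^2\bigr]^r\,\bigl[(p-xk)^2\bigr]^{\omega-1-r}\,.
\end{equation}
Including the adjacent scalar propagator, the hard vertex is
\begin{equation}\label{eq:W}
 W^\mu(k,p)\equiv\frac{V_{\rm h}^\mu}{Q^\omega}
 =-\frac{p^\mu}{p^2}+\tau^\mu\,,
 \qquad\qquad
 \tau^\mu=\frac{t_{\rm h}\,k_\perp^\mu}{Q^\omega}\,.
\end{equation}
For collinear $k$ only $r=0$ survives, and
$t_{\rm h}=[(p^2)^\omega-Q^\omega]/(k\cdot p)$. Thus
\begin{equation}\label{eq:tau}
 \tau^\mu=(u-1)\,e^\mu\,,\qquad
 u=\Bigl(\frac{p^2}{Q}\Bigr)^{\!\omega},\qquad
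 e^\mu=\frac{\bar n^\mu}{p_-}-\frac{p^\mu}{p^2}\,,\qquad
 e^2=-\frac1{p^2}\,.
\end{equation}

There is no $\phi^2D$ vertex, by $\algSU(2)_\bullet$ symmetry, and no $\phi^3$
vertex, by $\algSO(n_\phi)$ symmetry.\footnote{Spinor traces containing the
six-dimensional epsilon tensor need six independent momenta and polarisations.
After integration none of the fundamental loops that we evaluate has that
many. This also excludes an $\epsilon_{IJK}$ vertex for $d=3$.}

\subsection{The quartic vertex}

We write $z,\bar z$ for the scalars in the loop and $Z$ for the external legs.
The $H$ determinant $2\Nf\Tr\log(-\partial^2+\phi_I\phi_I)$ contributes
\begin{equation}\label{eq:Hbubble}
 \Gamma_4^H=-\Nf\int_pB(p)\,\tr\bigl(\{Z,\bar z\}(p)\,\{Z,\bar z\}(-p)\bigr)\,.
\end{equation}
The fermion box with the ordering $ZZ\bar z\bar z$ vanishes identically. For
the alternating ordering we show in appendix~\ref{app:box} that, at the
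momenta~\eqref{eq:collinear}, the box collapses to bubbles:
\begin{equation}\label{eq:box}
 \Gamma_4^\Lambda=2\Nf\int_pB(p)\,
 \tr\bigl((Z\bar z)(p)\,(Z\bar z)(-p)+(\bar zZ)(p)\,(\bar zZ)(-p)\bigr)\,.
\end{equation}
Adding the two turns the anticommutators into commutators,
\begin{equation}\label{eq:quartic}
 \Gamma_4=\frac C2\int_p(p^2)^{\omega-1}\,
 \tr\bigl([Z,\bar z](p)\,[Z,\bar z](-p)\bigr)\,.
\end{equation}
The quartic vertex thus has the same colour structure as gauge exchange.

\section{Renormalisation of the scalars}
\label{sec:wave}

In this section we find the pole of the scalar two-point function. Ghosts do
not couple to $\phi$. The adjoint hypermultiplet adds a multiple of $k^2B(k)$,
which is finite for $0<\omega<1$. This leaves a quartic vertex closed by one
induced propagator, and two cubic vertices joined by two.

By~\eqref{eq:count}, exactly one fundamental loop is soft. The part of the
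graph carrying large momentum is then a divergent subgraph with two
fundamental legs, inserted into that loop. If the legs are $H$ lines, or if
both external scalars attach to the subgraph, the remaining loop is a
scaleless tadpole. We therefore need only the poles of the $\Lambda$
self-energy and of the Yukawa vertex. These are computed in
appendix~\ref{app:self}, including the vertex corrections with a closed
fundamental triangle. The result is
\begin{equation}\label{eq:fermion-pole}
 \delta\Gamma=\frac{g^2}{\omega\,\varepsilon}\int d^dx\,
 \bar\Lambda\Bigl[(3+\xi)\bigl(\slashed\partial-i\Gamma^I\phi_I\bigr)
 -i(1+\xi)\,\Gamma^I\phi_I'\Bigr]\Lambda\,,
\end{equation}
where $\phi'$ is the traceless part of $\phi$.

The first term rescales $\Lambda$ and cancels in the fermion bubble. The
second rescales $\phi'$. The two-point function is therefore finite in terms
of
\begin{equation}\label{eq:Zphi}
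 \phi_{\rm R}=\Bigl(1+\frac{g^2(1+\xi)}{\omega\,\varepsilon}\,
 \frac{\bT^2}{2\Nc}\Bigr)\phi\,.
\end{equation}
Expressing the form factor through $\phi_{\rm R}$ and using~\eqref{eq:colour}
gives
\begin{equation}\label{eq:Ylegs}
 Y_{\rm legs}=-\frac{g^2}{\omega}\,(1+\xi)\sum_{l<m}\bc_{lm}\,.
\end{equation}
The trace of $\phi$ is not renormalised, as expected for a field that enters
like a supersymmetric mass.

This is the only place where $n_\phi$ matters. For $d+n_\phi\neq6$, the
traceless fields each contribute an additional
$-g^2(d+n_\phi-6)/(1+\omega)$ to $\dD$, see~\eqref{eq:SigmaA}. Keeping
$n_\phi=4$ would shift the planar spectrum by $-2\omega g^2L/(1+\omega)$,
which is subleading as $\omega\to0$.

\section{The dilatation operator}
\label{sec:dilatation}

In this section we add up the graphs that pass through the operator and
obtain~\eqref{eq:main}. We then treat scalar operators and the case $d=3$.

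\subsection{Two-site graphs}
\label{sec:twosite}

The lines leaving the operator are $z$ or $A_+$. Contracting two $A_+$ with
each other gives a scaleless integral, and conservation of $J$ leaves only the
graphs in Figure~\ref{fig:graphs}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\begin{scope}[xshift=-4.5cm]
 \draw[scalar] (0,0) to[out=150,in=210] (0,1.2);
 \draw[scalar] (0,0) to[out=30,in=330] (0,1.2);
 \draw[scalar] (0,1.2)--(-.6,1.9);
 \draw[scalar] (0,1.2)--(.6,1.9);
 \fill (0,1.2) circle[radius=.11];
 \filldraw[fill=white,thick] (-.13,-.13) rectangle (.13,.13);
 \node at (0,-.65) {$(a)$};
\end{scope}
\begin{scope}
 \draw[scalar] (0,0)--(-.7,1.2)--(-.9,1.9);
 \draw[scalar] (0,0)--(.7,1.2)--(.9,1.9);
 \draw[gluon] (-.7,1.2)--(.7,1.2);
 \fill (-.7,1.2) circle[radius=.11];
 \fill (.7,1.2) circle[radius=.11];
 \filldraw[fill=white,thick] (-.13,-.13) rectangle (.13,.13);
 \node at (0,-.65) {$(b)$};
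\end{scope}
\begin{scope}[xshift=4.5cm]
 \draw[scalar] (0,0) to[out=170,in=250] (-.7,1.2);
 \draw[scalar] (-.7,1.2)--(-.9,1.9);
 \draw[gluon] (0,0) to[out=90,in=340] (-.7,1.2);
 \draw[scalar] (0,0)--(.9,1.9);
 \fill (-.7,1.2) circle[radius=.11];
 \filldraw[fill=white,thick] (-.13,-.13) rectangle (.13,.13);
 \node at (0,-.65) {$(c)$};
\end{scope}
\end{tikzpicture}
\caption{Graphs through the operator (square). Solid lines are scalars, wavy
lines are gauge fields and dots are induced vertices. The mirror image of
$(c)$ also contributes.}
\label{fig:graphs}
\end{figure}

Fix a pair $l<m$ and define
\begin{equation}
 F(p)=f(\dots,k_l-p,\dots,k_m+p,\dots)\,,\qquad a_1=k_l\,,\qquad a_2=-k_m\,.
\end{equation}
A subscript $i=1,2$ on $Q,u,\tau$ or $W$ means that it is evaluated at
$k=a_i$. By~\eqref{eq:cubic}, one cubic vertex makes the replacement
\begin{equation}\label{eq:replace}
 z(k_l-p)\ \to\ W_1^\mu\,A^a_\mu(-p)\,\bT^a_l\,Z(k_l)\,.
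\end{equation}
At site $m$ the gauge momentum is reversed, and
$W(k_m,-p)=-W_2$. Contracting with~\eqref{eq:props}
and~\eqref{eq:quartic}, graphs $(a)$ and $(b)$ give
\begin{equation}
 \kappa\int_p\frac{F(p)}{(p^2)^\omega}
 \Bigl[\frac{u_1u_2}{p^2}+W_1\cdot\Pi\,W_2\Bigr]\bc_{lm}\,.
\end{equation}

For graph $(c)$ we expand the covariant derivatives. The term of
$\mathcal O_f$ linear in the gauge field is
\begin{equation}
 -\sum_m\frac{f(\dots,q_m+p,\dots)-f(\dots,q_m,\dots)}{p_+}\,
 A^a_+(p)\,\bT_m^a\,,
\end{equation}
where $q_m$ are the scalar momenta. The second term in the numerator does not
depend on $m$ and drops out by colour conservation. We contract the rest
with~\eqref{eq:replace}, and in the term $m=l$ we use
$\bT_l^2=\Nc\sum_{m\ne l}\bc_{lm}$. The part assigned to the pair $(l,m)$,
including the mirror graph, is
\begin{equation}\label{eq:E}
 -\kappa\int_p\frac{1}{(p^2)^\omega}\sum_{i=1,2}E_i\cdot\Pi\,W_i\;\bc_{lm}\,,
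 \qquad\qquad
 E_i^\mu=n^\mu\,\frac{F(0)-F(p)}{p_+}\,.
\end{equation}

Now $\Pi W_i=-\xi p/p^2+\tau_i$ and $p\cdot E_i=F(0)-F(p)$.
By~\eqref{eq:res}, the terms proportional to $\xi$ have total residue
$\xi F(0)$. The pair therefore contributes $(g^2/\omega)\,\rho\,\bc_{lm}$ to
$Yf$, with
\begin{equation}\label{eq:rho}
 \rho=\xi F(0)+\Res\frac1{(p^2)^\omega}
 \Bigl[F(p)\Bigl(\frac{u_1u_2}{p^2}+\tau_1\cdot\tau_2\Bigr)
 -E_1\cdot\tau_1-E_2\cdot\tau_2\Bigr]\,.
\end{equation}
The gauge parameter already cancels against~\eqref{eq:Ylegs}.

The essential simplification comes from~\eqref{eq:tau}, which gives
\begin{equation}\label{eq:cancel}
 \frac{u_1u_2}{p^2}+\tau_1\cdot\tau_2=\frac{u_1+u_2-1}{p^2}\,.
\end{equation}
The transverse part of the gauge exchange thus removes the quartic vertex,
and no remaining term depends on both $u_1$ and $u_2$. Using
$e_+=2/p_--p_+/p^2$, the square bracket in~\eqref{eq:rho} becomes
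\begin{equation}\label{eq:bracket}
 \frac{F(p)+(u_1+u_2-2)F(0)}{p^2}
 +\frac{F(p)-F(0)}{p_+}\sum_{i=1,2}\frac{2(u_i-1)}{p_-}\,.
\end{equation}
The first fraction contributes $F(0)$. In the second we use
$(p-xa_i)^2=p^2-xa_{i+}p_-$ to write
\begin{equation}
 \frac{2(u_i-1)}{p_-\,(p^2)^\omega}
 =2\omega\,a_{i+}\int_0^1\frac{dx}{[(p-xa_i)^2]^{1+\omega}}\,.
\end{equation}
Applying~\eqref{eq:res} once more,
\begin{equation}\label{eq:rho-final}
 \rho=(1+\xi)f-2\omega\,\Ham_{lm}f\,,
\end{equation}
where, showing only the two active arguments and writing $\bar x=1-x$,
\begin{equation}\label{eq:H}
 \Ham_{12}f=\int_0^1\frac{dx}x\Bigl[2f(k_1,k_2)
 -f(\bar xk_1,k_2+xk_1)-f(k_1+xk_2,\bar xk_2)\Bigr]\,.
\end{equation}
The first term of~\eqref{eq:rho-final} cancels~\eqref{eq:Ylegs} completely.
With~\eqref{eq:dD-def} we obtain $\dD=2g^2\sum_{l<m}\bc_{lm}\Ham_{lm}$, which
is~\eqref{eq:main}.

\subsection{The spin chain}

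The kernel~\eqref{eq:H} is of the standard light-ray form~\cite{BB}. In the
basis $|r,s\rangle=k_{1+}^rk_{2+}^s/(r!\,s!)$ the $x$ integrals give
\begin{equation}
 \Ham_{12}|r,s\rangle=\bigl[S_1(r)+S_1(s)\bigr]|r,s\rangle
 -\sum_{\substack{r'=0\\ r'\neq r}}^{r+s}\frac{|r',r+s-r'\rangle}{|r-r'|}\,,
\end{equation}
with $S_1(j)=\sum_{i=1}^j1/i$. This is the $s=-\tfrac12$ Heisenberg
Hamiltonian. Its eigenvalue on the two-site primary with $j$ derivatives is
$2S_1(j)$~\cite{Beisert}. It annihilates constants, so all products of traces
$\tr Z^L$ are protected at this order. We did not impose this. It follows from
the agreement of two independent calculations, \eqref{eq:Ylegs}
and~\eqref{eq:rho-final}.

The planar anomalous dimensions are given by the Bethe ansatz~\cite{BS},
\begin{equation}\label{eq:bethe}
 \gamma=\sum_{j=1}^S\frac{2g^2}{w_j^2+\frac14}\,,\qquad
 \Bigl(\frac{w_j+\frac i2}{w_j-\frac i2}\Bigr)^{\!L}
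 =\prod_{l\neq j}\frac{w_j-w_l-i}{w_j-w_l+i}\,,\qquad
 \prod_{j=1}^S\frac{w_j+\frac i2}{w_j-\frac i2}=1\,.
\end{equation}
For even $S$ this gives $\gamma=8g^2S_1(S)$ at $L=2$, and
$\gamma=8g^2S_1(S/2)$ for the lowest state at $L=3$~\cite{Beccaria,KLRSV}.
These are the leading QSC results~\cite{CEGR,EGST} with $h^2=g^2$.

The normalisation can be checked near four dimensions. For $d=4-\epsilon$,
the local gauge theory with the same fields has the one-loop beta function
$-\epsilon\hat g^2+2\hat g^4/\lambda$ for
$\hat g^2=g_{\rm YM}^2\Nc/(16\pi^2)$. Its $\algSL(2)$ Hamiltonian is
$2\hat g^2\sum_l\Ham_{l,l+1}$~\cite{LPR,Pomoni}. The fixed point lies at
$\hat g^2=\tfrac12\lambda\epsilon$, and this is the value of~\eqref{eq:main}
at $\omega=1-\tfrac12\epsilon$ to first order in $\epsilon$.

\subsection{The scalar sector}
\label{sec:scalars}

We now take $\tr\phi_{I_1}\cdots\phi_{I_L}$ in the planar limit. Two
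neighbouring scalars can only turn into a Lorentz and $\algSU(2)_\bullet$
singlet of dimension two, so this sector is closed at one loop. The hard
vertices are needed at zero external momentum, where $u_i=1$ and $\tau_i=0$.
The $H$ bubble and the gauge exchange contribute $1+\xi$ times the identity
to $\rho$, and cancel~\eqref{eq:Ylegs} as before. The $H$ bubble in the other
channel does not carry $p$ and gives no pole.

There remains the fermion box, which we evaluate in appendix~\ref{app:box}.
It contributes $-2\omega(1-\mathsf P+\mathsf K)$ to $\rho$, where $\mathsf P$
and $\mathsf K$ are the permutation and trace operators on the indices $I$.
Hence
\begin{equation}\label{eq:so4}
 \dD=2g^2\sum_{l=1}^L\bigl(1-\mathsf P+\mathsf K\bigr)_{l,l+1}\,.
\end{equation}
For $n_\phi\to4$ this is the integrable $\algSO(4)$ chain of~\cite{OSS}. Its
coupling is the same function $g^2$ as in the $\algSL(2)$ sector, although it
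comes from a different diagram.

\subsection{Three dimensions}
\label{sec:three}

At $\omega=\tfrac12$ we have a three-dimensional $\mathcal N=4$ gauge theory
at large $\Nf$, and two of our arguments need to be revisited. The sector is
no longer closed by quantum numbers alone. The fermion components $\Lambda_*$
and $\bar\Lambda_*$ with $S=J=\tfrac12$ now have $\Delta-S-J=0$, as do those
of the adjoint hypermultiplet, for which the argument below is the same. In
addition, the condition~\eqref{eq:count} is relaxed.

Consider graphs with external $Z$ and $\Lambda_*$ legs. An open fermion line
counts as a soft vertex, and conservation of $J$ allows at most two vertices.
If $I-v$ is even, the integrand is rational in $p$. Its term of degree $-3$ is
then odd and has no residue. The only new case is $I-v=3$, which is graph
$(b)$ with both vertices soft and with $A_\mu$ or $\phi_3$ exchanged. Its pole
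is a four-fermion operator, whose coefficient we now show to be zero.

Six-dimensional chirality fixes the weight of $\Lambda_*$ under rotations of
the remaining directions $(x_3,\phi_3)$, and $\bar\Lambda_*$ has the same
weights. The product of two such spinors is the highest-weight component of a
self-dual three-form. Therefore
$\bar\Lambda_*\Gamma^M\Gamma^N\Gamma^R\Lambda_*$ is proportional to the volume
form $\Omega^{MNR}$ of a totally null three-plane, and this plane contains
$\bar n$. At the collinear momenta~\eqref{eq:collinear}, a fermion line that
absorbs $\bar z$ and a boson $A_M$ has a numerator proportional to
\begin{equation}
 \Omega^{MNR}\,p_N\,\eta_R\,,
\end{equation}
where $\eta$ is the polarisation of $\bar z$. This vector lies in the null
plane and is orthogonal to $p$. The exchanged propagator is proportional to
$\delta_{MN}-(1-\xi)p_Mp_N/p^2$, so the contraction of two such vectors
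vanishes.

The operators~\eqref{eq:ops} thus do not mix into fermionic ones at order
$1/\Nf$, and~\eqref{eq:main} holds in three dimensions with
$g^2=\lambda/\pi^2$. This is so with or without the adjoint hypermultiplet.
For example, the primary of even spin $S$ made of two traceless fields has
\begin{equation}
 \Delta=S+2+\frac{8\Nc}{\pi^2\Nf}\,S_1(S)+\Ord(1/\Nf^2)\,.
\end{equation}

\section{The two-dimensional limit}
\label{sec:limit}

In this section we examine the coupling as $\omega\to0$, and extend the
leading result to operators with both kinds of light-cone derivative.

\subsection{The coupling}

Expanding~\eqref{eq:main} gives
\begin{equation}\label{eq:small}
 g^2=\tfrac12\lambda\,\omega^2\bigl[1-2\zeta(3)\,\omega^3+\Ord(\omega^4)\bigr]\,.
\end{equation}
The Fourier transform of~\eqref{eq:props} is
$\langle Z^a(x)\bar Z^b(0)\rangle=2g^2\delta^{ab}/(\Nc x^2)$, so $g^2$ is
related to the scalar propagator exactly as in $\mathcal N=4$
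super-Yang-Mills. One power of $\omega$ comes from $1/b_\omega$ and the other
from the Fourier transform.

The level and the central charge receive finite corrections from induced
lines, because soft $H$ lines supply compensating powers of
$1/\omega$~\cite{Level,Central}. Such regions are already included in our
vertices, and no further factor of $1/\omega$ appears in the residue. The
individual graphs are of order $\lambda\omega$ and their sum is of order
$\lambda\omega^2$. In the DDR limit, the order-$1/\Nf$ anomalous dimensions in
the $\algSL(2)$ sector and the planar scalar sector therefore vanish. Their
ratios are finite, and in the planar $\algSL(2)$ sector they equal the QSC
values.

\subsection{Left and right derivatives}
\label{sec:both}

Consider single-trace operators made of $Z$, $\nabla_+$ and $\nabla_-$, in any
order and in the planar limit. They do not form a closed sector. We compute
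the matrix elements of $\dD$ between their $A$-independent terms $f$, which
are now polynomials in $k_{l+}$ and $k_{l-}$, with all $k_l$ in the physical
plane.

Equation~\eqref{eq:rho} still holds for each link. The planar quartic vertex
comes from~\eqref{eq:Hbubble} alone, which is valid for all momenta. Let
$E(q_1,p,q_2)\cdot A(p)$ be the operator vertex with a gauge field between the
two sites. Gauge invariance gives $p\cdot E=f(q_1+p,q_2)-f(q_1,q_2+p)$. The
vectors in~\eqref{eq:rho} are $E_1=E(k_1-p,p,k_2)$ and
$E_2=E(k_1,-p,k_2+p)$. They are polynomials in $p_\pm$ and obey
\begin{equation}\label{eq:ward}
 p\cdot E_i=E_i^+p_++E_i^-p_-=F(0)-F(p)\,.
\end{equation}

We expand~\eqref{eq:rho} in $\omega$. The term $F/p^2$ has residue exactly
$F(0)$, and $\tau_1\cdot\tau_2$ is of order $\omega^2$ by~\eqref{eq:thard}.
Angular averages are regular at $d=2$, so the terms of order $\omega$ can be
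evaluated in the plane. There $p^2=p_+p_-$, and the residue of $G/p^2$ is the
constant term $[G]_0$ of the Laurent series of $G$ in $p_+$ and $p_-$. With
$L_{i\pm}=-\log(1-a_{i\pm}/p_\pm)$, equations~\eqref{eq:thard}
and~\eqref{eq:W} give
\begin{equation}
 u_i=1+\omega\,(L_{i+}+L_{i-})\,,\qquad\qquad
 \tau_{i\pm}=\pm\,\omega\,\frac{p_\pm}{p^2}\,(L_{i+}-L_{i-})\,,
\end{equation}
up to $\Ord(\omega^2)$. The order-$\omega$ part of $\rho$ is thus
\begin{equation}\label{eq:both-int}
 \omega\sum_i\Bigl[F\,(L_{i+}+L_{i-})
 -(E_i^+p_+-E_i^-p_-)(L_{i+}-L_{i-})\Bigr]_0\,.
\end{equation}
The series $L_{i+}$ contains no $p_-$, so in its coefficient we may set
$p_-=0$. Then~\eqref{eq:ward} turns $-E_i^+p_+$ into $F-F(0)$. The same holds
with the signs exchanged, and $[L_{i\pm}]_0=0$. The two terms
of~\eqref{eq:both-int} are therefore equal. Finally,
\begin{equation}
 [F\,L_{i+}]_0=\int_0^1\frac{dx}x\Bigl[F\big|_{p_+=xa_{i+},\,p_-=0}-F(0)\Bigr]\,.
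\end{equation}
Writing $\Ham^\pm$ for the kernel~\eqref{eq:H} acting on the $k_{l\pm}$, we
obtain
\begin{equation}\label{eq:LR}
 \dD=2g^2\sum_{l=1}^L\bigl(\Ham^+_{l,l+1}+\Ham^-_{l,l+1}\bigr)
 +\Ord(\lambda\omega^3)\,.
\end{equation}
The result depends on $E$ only through~\eqref{eq:ward}, so it is independent
of how the derivatives are ordered. Half of it comes from the transverse part
of the vertex, which is evanescent at fixed momenta.

Equation~\eqref{eq:LR} determines much more if one \emph{assumes} that the
leading two-site Hamiltonian of the vector multiplet is invariant under
$\mathrm{psu}(1,1|2)^2$. We have not proved this invariance. Each site carries
a product of two $(-\tfrac12;\tfrac12)$ representations~\cite{OSS,OS}. For each
factor of the algebra, two sites decompose without multiplicity into modules
labelled by $j=0,1,\dots$, and the $j$-th module contains the two-scalar
primary of maximal R-charge with $j$ derivatives. The argument
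of~\cite{Beisert} then lifts~\eqref{eq:LR} to the whole multiplet,
\begin{equation}\label{eq:full}
 \dD=4g^2\sum_{l=1}^L\bigl[S_1(j_{\rm L})+S_1(j_{\rm R})\bigr]_{l,l+1}\,.
\end{equation}
The scalar sector tests the assumption. On scalars $j=0,1$ label the triplet
and the singlet of each $\algSU(2)$, so~\eqref{eq:full} gives
$2g^2(2-\mathsf P_{\rm L}-\mathsf P_{\rm R})$ per link. Since
$\mathsf P=\mathsf P_{\rm L}\mathsf P_{\rm R}$ and
$\mathsf K=(1-\mathsf P_{\rm L})(1-\mathsf P_{\rm R})$, this agrees
with~\eqref{eq:so4}, including the normalisation.

\section{Outlook}
\label{sec:outlook}

We have derived the $\algSL(2)$ spin chain of the induced gauge theory at
order $1/\Nf$, together with its coupling and its non-planar interactions.
The calculation also verifies gauge independence for unprotected quantities
at the first order that involves an induced loop. Proving the superconformal
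invariance assumed in~\eqref{eq:full}, and treating operators that contain
hypermultiplet fields, are natural next steps.

The main open question is how to reach nonzero $h$ in exactly two dimensions.
The following picture is only heuristic. The $H$ propagator in position space
is $1/(4\pi\omega)$ plus a logarithm, so the constant mode of $H$ has a
variance of order $1/\omega$. As $\omega\to0$ the theory then samples distant,
weakly curved regions of the Higgs branch. A finite coupling may need an
infrared cutoff on this mode that is not removed. Our result says nothing
about higher orders in $\lambda$, or about the $h^3$ terms of the
QSC~\cite{CEGR,EGST}. It would also be interesting to know whether the
three-dimensional chain stays integrable at the next order.

\appendix

\section{Large-momentum expansion of the $A\phi^2$ vertex}
\label{app:cubic}

In this appendix we derive~\eqref{eq:thard}. In~\eqref{eq:cubic} we put
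$x_2=\sigma$, $x_1=(1-\sigma)x$ and $x_3=(1-\sigma)\bar x$, with Jacobian
$1-\sigma$. Using $xQ+\bar xp^2=(p-xk)^2+x\bar xk^2$, we get
\begin{equation}
 t=\frac{4\omega\,\Gamma(2\omega)}{\Gamma(\omega)^2}
 \int_0^1\!dx\int_0^1\!d\sigma\,(1-\sigma)^\omega
 \bigl[\sigma\,(p-xk)^2+x\bar x\,k^2\bigr]^{\omega-1}.
\end{equation}
We separate the two terms in the bracket with a Mellin-Barnes integral along
$\omega-1<\operatorname{Re}s<0$. The $\sigma$ integral is then a beta
function, and
\begin{equation}
\begin{aligned}
 t={}&\frac{4\omega^2\,\Gamma(2\omega)}{\Gamma(\omega)\Gamma(1-\omega)}
 \int_0^1\!dx\int\!\frac{ds}{2\pi i}\,
 \frac{\Gamma(-s)\,\Gamma(\omega-s)\,\Gamma(1-\omega+s)}{\Gamma(1+2\omega-s)}\\
 &\hspace{10em}\times(x\bar xk^2)^s\,\bigl[(p-xk)^2\bigr]^{\omega-1-s}.
\end{aligned}
\end{equation}
For $|p|\gg|k|$ we close the contour to the right. The poles at $s=\omega+r$
give $(k^2)^\omega$ times rational functions of $p$, and form the soft part.
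The poles at $s=r$ form the hard part. Their residues simplify through
\begin{equation}
 \Gamma(\omega-r)\,\Gamma(1-\omega+r)=(-1)^r\,\Gamma(\omega)\,\Gamma(1-\omega)\,.
\end{equation}
The coefficient of the $r$-th term is therefore
$4\omega^2\Gamma(2\omega)/[r!\,\Gamma(1+2\omega-r)]=2\omega\binom{2\omega}r$,
as claimed.

\section{Fermion boxes}
\label{app:box}

The quartic term of the fermion determinant is $\tfrac14\Nf\Tr(G_\Lambda U)^4$,
with propagator $G_\Lambda=-i\slashed\ell/\ell^2$ and vertex
$U=-i\Gamma^I\phi_I$. The $\Gamma^I$ anticommute with all slashed momenta.
Moving the four momenta to the left of the four $\Gamma^I$ produces no net
sign. We write $\Gamma^I\phi_I=\Gamma_ZZ+\Gamma_{\bar Z}\bar Z+\dots$, where
$\Gamma_Z^2=\Gamma_{\bar Z}^2=0$ and $\{\Gamma_Z,\Gamma_{\bar Z}\}=2$. In
particular the ordering $ZZ\bar z\bar z$ vanishes.

\paragraph{The alternating ordering.}
This ordering has two cyclic placements, and
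$(\Gamma_Z\Gamma_{\bar Z})^2$ acts as $2$ in the trace. The coefficient of
$\tr\bigl(Z(k_1)\bar z(-q_1)Z(k_2)\bar z(-q_2)\bigr)$ is thus
\begin{equation}
 \Nf\int_\ell
 \frac{\tr\bigl[\slashed\ell\,(\slashed\ell-\slashed k_1)\,
 \slashed\ell'\,(\slashed\ell'-\slashed k_2)\bigr]}{D_1D_2D_3D_4}\,,
 \qquad\qquad \ell'=\ell-k_1+q_1\,,
\end{equation}
where $D_1,\dots,D_4$ are the squares of the four momenta in the numerator.
For collinear null $k_i$ the trace equals
\begin{equation}
\begin{aligned}
 &4\bigl[\ell\cdot(\ell-k_1)\bigr]\bigl[\ell'\cdot(\ell'-k_2)\bigr]
 +4(\ell\cdot k_1)(\ell'\cdot k_2)\\
 &\qquad=(D_1+D_2)(D_3+D_4)+(D_1-D_2)(D_3-D_4)=2(D_1D_3+D_2D_4)\,.
\end{aligned}
\end{equation}
In the first line we used $(\ell\cdot k_2)(\ell'\cdot k_1)
=(\ell\cdot k_1)(\ell'\cdot k_2)$. These identities hold term by term in the
Taylor expansion that defines the hard part. The coefficient is therefore
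$2\Nf[B(k_1-q_1)+B(k_2-q_1)]$, which is~\eqref{eq:box}.

\paragraph{The scalar sector.}
Take two adjacent loop fields $\varphi$ with momenta $\pm p$, and two external
fields with zero momentum. There are four cyclic placements. The coefficient
of $\tr(\varphi_I\varphi_J\phi_K\phi_L)$ is
\begin{equation}
 4\Nf\,\bigl(\delta_{IJ}\delta_{KL}-\delta_{IK}\delta_{JL}
 +\delta_{IL}\delta_{JK}\bigr)
 \int_\ell\frac{\ell\cdot(\ell+p)}{(\ell^2)^2(\ell+p)^2}\,.
\end{equation}
We use $2\ell\cdot(\ell+p)=\ell^2+(\ell+p)^2-p^2$ and the standard one-loop
relation $p^2\int_\ell(\ell^2)^{-2}(\ell+p)^{-2}=(3-d)B(p)$. The integral is
then $\omega B(p)$, and the coefficient is $2\omega C(p^2)^{\omega-1}$ times
the index structure. The planar contraction with two neighbouring fields of
the operator gives
\begin{equation}
 -2\omega\,\kappa\,(1-\mathsf P+\mathsf K)\int_p\frac1{(p^2)^{1+\omega}}\,,
\end{equation}
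as used in section~\ref{sec:scalars}.

\section{The fermion self-energy in a scalar background}
\label{app:self}

In this appendix we derive~\eqref{eq:fermion-pole}. The poles are local, so it
is enough to work to first order in a constant diagonal background
$\phi_I=-\operatorname{diag}(m_{iI})$. A fundamental fermion of colour $i$ and
momentum $k$ then has the kernel $i(\slashed k+\slashed m_i)$, with
$\slashed m_i=\Gamma^Im_{iI}$. Denominators are unchanged at this order. We
write $m_{ij}=m_i-m_j$. The vertex corrections with a closed fundamental
triangle appear as the $m$ dependence of the induced propagators.

\paragraph{Induced propagators.}
From~\eqref{eq:cubic}, $V^\mu(0,p)=-p^\mu(p^2)^{\omega-1}$. The bosonic kernel
of the colour component $(i,j)$ therefore gains the term
$-C(p^2)^{\omega-1}(p_Mm_{ijN}+m_{ijM}p_N)$. Inverting it, the propagator is
$\Delta_{MN}/[C(p^2)^\omega]$ with
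\begin{equation}
 \Delta_{MN}=\delta_{MN}-(1-\xi)\frac{p_Mp_N}{p^2}
 +\xi\,\frac{p_Mm_{ijN}+m_{ijM}p_N}{p^2}\,.
\end{equation}
For the gaugino, the bubble of $\Lambda^i$ and $H^j$ gives
\begin{equation}
 iyy'\Nf\int_\ell\frac{\slashed\ell+\slashed m_i}{\ell^2(\ell-p)^2}
 =iyy'\Nf\,B(p)\bigl(\tfrac12\slashed p+\slashed m_i\bigr)\,.
\end{equation}
The Majorana condition relates the component $(i,j)$ to the conjugate of
$(j,i)$, so the bubble of $\Lambda^j$ and $H^i$ also contributes. It has
$p\to-p$, $i\to j$ and an overall sign from the Majorana flip, giving
$\tfrac12\slashed p-\slashed m_j$ in place of the last bracket. The propagator
is the inverse of the sum,
\begin{equation}
 \langle\psi^{\dot a}\bar\psi_{\dot b}\rangle
 =-\frac{2i\,\delta^{\dot a}_{\dot b}}{yy'\,C}\,
 \frac{\slashed p+\slashed m_{ij}}{(p^2)^\omega}\,.
\end{equation}

\paragraph{The self-energy.}
The field $D$ does not couple to $\Lambda$. Boson and gaugino exchange add to
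the kernel of $\Lambda^i$ the terms
\begin{equation}
\begin{aligned}
 \Sigma^A&=-\frac iC\sum_j\int_p
 \frac{\Gamma^M(\slashed k-\slashed p+\slashed m_j)\Gamma^N\Delta_{MN}}
 {(p^2)^\omega\,(p-k)^2}\,,\\
 \Sigma^\psi&=\frac{4i}C\sum_j\int_p
 \frac{\slashed p+\slashed m_{ij}}{(p^2)^\omega\,(p-k)^2}\,.
\end{aligned}
\end{equation}
In the second line the two vertices give $-yy'$ and the sum over $\dot a$
gives $2$. The residues we need are
\begin{equation}
\begin{gathered}
 \Res\frac{1}{(p^2)^\omega(p-k)^2}=1\,,\qquad\qquad
 \Res\frac{\slashed p}{(p^2)^\omega(p-k)^2}=\frac{\slashed k}{1+\omega}\,,\\
 \Res\frac{\slashed p\,(\slashed k-\slashed p+\slashed m_j)\,\slashed p}
 {(p^2)^{1+\omega}(p-k)^2}=-(\slashed k+\slashed m_j)\,.
\end{gathered}
\end{equation}
We also use $\Gamma^M\slashed v\,\Gamma_M=(2-d-n_\phi)\slashed v$.
By~\eqref{eq:pole}, the poles are $ig^2/(\omega\varepsilon\Nc)$ times the sum
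over $j$ of
\begin{align}
 \Sigma^A:\quad&(d+n_\phi-2)\Bigl(\frac{\omega\,\slashed k}{1+\omega}
 +\slashed m_j\Bigr)-(1-\xi)(\slashed k+\slashed m_j)+2\xi\,\slashed m_{ij}\,,
 \label{eq:SigmaA}\\
 \Sigma^\psi:\quad&4\Bigl(\frac{\slashed k}{1+\omega}+\slashed m_{ij}\Bigr)\,.
\end{align}
For $d+n_\phi=6$ the $\omega$ dependence cancels in the sum, which is
\begin{equation}
 (3+\xi)(\slashed k+\slashed m_i)+(1+\xi)\,\slashed m_{ij}\,.
\end{equation}
Averaging $m_{ij}$ over $j$ gives the traceless part of the background, and we
arrive at~\eqref{eq:fermion-pole}.

\end{document}
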